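\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{\bf Sign-changing solutions of a critical logarithmic equation by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[
-\Delta u=\lambda u+|u|^{2^*-2}u+\theta u\log u^2,\qquad u\in H_0^1(\Omega),
\]
on a smooth bounded domain $\Omega\subset\R^N$, where $N\ge6$, $\lambda\in\R$ and $\theta>0$. Liu and Zou showed that it has a least energy sign-changing solution with exactly two nodal domains. We give a short proof of their theorem that needs no ground state, no interaction estimates, no subcritical approximation and no Palais--Smale sequence. The same lemmas give their radial solutions with a prescribed number of nodes in a ball.
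\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain and let $2^*=\frac{2N}{N-2}$. This note concerns the problem
\begin{equation}\label{P}
-\Delta u=\lambda u+|u|^{2^*-2}u+\theta u\log u^2,\qquad u\in H_0^1(\Omega),
\end{equation}
with $\lambda\in\R$ and $\theta>0$.

Setting $\theta=0$ gives the Br\'ezis--Nirenberg problem. For $0<\lambda<\lambda_1(\Omega)$, that problem has a positive solution when $N\ge4$ \cite{BN}, and a sign-changing one when $N\ge6$ \cite{CSS,Tar}. For $\theta>0$, Deng, He, Pan and Zhong \cite{DHPZ} found a positive ground state of \eqref{P} for every $\lambda\in\R$ and $N\ge4$.

The weak solutions of \eqref{P} are the critical points of
\[
\cL(u)=\frac12\int_\Omega|\nabla u|^2-\frac\lambda2\int_\Omega u^2-\frac1{2^*}\int_\Omega|u|^{2^*}-\frac\theta2\int_\Omega u^2(\log u^2-1).
\]
Write $\cG(u)=\cL'(u)u$, $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$. The Nehari set, the sign-changing Nehari set and their levels are
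\begin{gather*}
\cN=\{u\in H_0^1(\Omega)\setminus\{0\}:\cG(u)=0\},\qquad
\cM=\{u\in H_0^1(\Omega):u^+,u^-\in\cN\},\\
\cC=\inf_{\cN}\cL,\qquad \cB=\inf_{\cM}\cL .
\end{gather*}
Our aim is a simpler proof of the main theorem of Liu and Zou \cite{LZ}.

\begin{theorem}\label{T1}
Let $N\ge6$, $\lambda\in\R$ and $\theta>0$. Then $\cB$ is attained. Every $u\in\cM$ with $\cL(u)=\cB$ is a sign-changing solution of \eqref{P} and has exactly two nodal domains.
\end{theorem}

The proof in \cite{LZ} is the only earlier one we know. Following Cerami, Solimini and Struwe \cite{CSS}, it rests on the inequality
\begin{equation}\label{gap}
\cB<\cC+\tfrac1N\cS^{N/2},
\end{equation}
where $\cS$ is the best Sobolev constant. Liu and Zou obtain \eqref{gap} by superposing a bubble on the ground state of \cite{DHPZ}, which requires estimates for the critical and logarithmic interaction terms. They then solve a family of subcritical problems and let the exponent tend to $2^*$.

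We keep \eqref{gap} but change both steps. To prove it, we take any almost minimizer for $\cC$. By the pigeonhole principle, some ball of radius $2r$ carries only $O(r^N)$ of its energy, so cutting a hole there costs $O(r^{N-2})$. In the hole we put the top of a bubble of scale $r^2$, which gains $cr^4|\log r|$. The two pieces have disjoint supports and do not interact, and the gain exceeds the cost when $N\ge6$. After that, the Br\'ezis--Lieb lemma, applied separately to the positive and negative parts of an arbitrary minimizing sequence, produces a minimizer.

\begin{remark}
Several ingredients are borrowed. Minimization below the Sobolev threshold by the Br\'ezis--Lieb lemma is Lieb's argument in \cite[Lemma 1.2]{BN}. Cutting off a ground state in a small ball to separate it from a bubble is a device we recall from the work of Chen and Zou \cite{CZ} on competitive systems; see \cite{FGS} for related test functions. Lemma~\ref{crit} is a pared-down form of the usual topological argument, as used in \cite{Sh,LZ}, and the count of nodal domains follows \cite{CCN}. What we add is the pigeonhole choice of the hole, which removes the ground state and its regularity from the proof, and the combination of these tools into a direct argument.
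\end{remark}

The second theorem of \cite{LZ} follows from the same lemmas.

\begin{theorem}\label{T2}
Let $\Omega=B_R(0)$, $N\ge6$, $\lambda\in\R$ and $\theta>0$. For each integer $k\ge1$, problem \eqref{P} has radial solutions $u_+$ and $u_-$ such that
\begin{enumerate}
\item[(i)] $u_-(0)<0<u_+(0)$;
\item[(ii)] as functions of $|x|$, both vanish at exactly $k$ points $0<r_1<\dots<r_k=R$.
\end{enumerate}
\end{theorem}

From now on $N\ge6$, $\lambda\in\R$ and $\theta>0$. We write $|\cdot|_q$ for the $L^q$ norm and $\|u\|=|\nabla u|_2$, so that $\cS|u|_{2^*}^2\le\|u\|^2$. The letters $c,C$ denote positive constants, which never depend on the small parameter $r$. Apart from basic facts on Sobolev spaces, we use four classical results.
\begin{enumerate}
\item[(A)] (Aubin \cite{Au}, Talenti \cite{Ta}.) Let $a=[N(N-2)]^{(N-2)/4}$ and $U(x)=a(1+|x|^2)^{-(N-2)/2}$. Then $\int_{\R^N}|\nabla U|^2=\int_{\R^N}U^{2^*}=\cS^{N/2}$.
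\item[(B)] (Br\'ezis--Lieb \cite{BL}.) If $v_n$ is bounded in $L^{2^*}$ and $v_n\to v$ a.e., then $|v_n|_{2^*}^{2^*}=|v|_{2^*}^{2^*}+|v_n-v|_{2^*}^{2^*}+o(1)$.
\item[(C)] (Miranda \cite{Mi}.) A continuous map $\Phi:[\alpha,\beta]^k\to\R^k$ has a zero if, for each $j$, $\Phi_j>0$ on the face $s_j=\alpha$ and $\Phi_j<0$ on the face $s_j=\beta$.
\item[(D)] (Br\'ezis--Kato \cite{BK} and $L^q$ estimates; see \cite[Appendix B]{St}.) If $f$ is continuous with $|f(s)|\le C(1+|s|^{2^*-1})$, then every weak solution $u\in H_0^1(\Omega)$ of $-\Delta u=f(u)$ lies in $C^1(\overline\Omega)$.
\end{enumerate}

Section~\ref{S2} establishes \eqref{gap}, and Section~\ref{S3} deduces Theorem~\ref{T1}. Section~\ref{S4} is needed only for Theorem~\ref{T2}.

\section{Energy estimates}\label{S2}

Put $h(s)=\lambda s+\theta s\log s^2$ and $f(s)=|s|^{2^*-2}s+h(s)$, and let $H$ and $F$ be their primitives vanishing at $0$. Thus
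\[
H(s)=\tfrac12s^2(\lambda-\theta+\theta\log s^2),\qquad
\cL(u)=\tfrac12\|u\|^2-\int_\Omega F(u),\qquad
\cG(u)=\|u\|^2-\int_\Omega f(u)u .
\]
Since $h$ is continuous and has subcritical growth, $\cL$ is of class $C^1$, and $u\mapsto\int_\Omega h(u)u$ is weakly sequentially continuous on $H_0^1(\Omega)$. Since $h(s)s\le0$ near $0$, we also have
\begin{equation}\label{growth}
f(s)s\le C|s|^{2^*},\qquad |f(s)s|+|F(s)|\le C(1+|s|^{2^*}).
\end{equation}
Both $\cL$ and $\cG$ are unchanged when $u$ is replaced by $-u$ or $|u|$, and both are additive on functions whose product vanishes. Finally, set
\[
\cE(u):=\cL(u)-\tfrac12\cG(u)=\tfrac1N|u|_{2^*}^{2^*}+\tfrac\theta2|u|_2^2 ,
\]
so that $\cL=\cE$ on $\cN$.

\begin{lemma}\label{nehari}
Let $u\in H_0^1(\Omega)\setminus\{0\}$.
\begin{enumerate}
\item[(i)] There is a unique $t_u>0$ such that $\pi(u):=t_uu\in\cN$. For $t>0$, $\cG(tu)$ has the sign of $t_u-t$, and $\cL(tu)\le\cL(\pi(u))$.
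\item[(ii)] If $\cG(u)\le0$, then $\cL(\pi(u))\le\cE(u)$.
\item[(iii)] If $u\in\cN$, then $c\le\|u\|^2\le C|u|_{2^*}^{2^*}\le CN\cL(u)$, with $c,C$ independent of $u$. In particular $\cC>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{fibre}
t^{-2}\cG(tu)=\cG(u)-(t^{2^*-2}-1)|u|_{2^*}^{2^*}-\theta|u|_2^2\log t^2
\end{equation}
decreases strictly from $+\infty$ to $-\infty$, and $\frac{d}{dt}\cL(tu)=\cG(tu)/t$. This gives (i). If $\cG(u)\le0$, then $t_u\le1$, so $\cL(\pi(u))=\cE(t_uu)\le\cE(u)$. If $u\in\cN$, then \eqref{growth} gives $\|u\|^2\le C|u|_{2^*}^{2^*}$. The Sobolev inequality then yields $\|u\|^2\ge c$, and $|u|_{2^*}^{2^*}\le N\cE(u)=N\cL(u)$.
\end{proof}

The next two lemmas measure the gain from a bubble and the cost of a hole.

\begin{lemma}\label{bubble}
For all small $r>0$ and every ball $B_r(y)\subset\Omega$ there is a nonnegative $\psi\in\cN$, radial about $y$ and vanishing outside $B_r(y)$, such that
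\[
\cL(\psi)\le\tfrac1N\cS^{N/2}-cr^4|\log r|.
\]
\end{lemma}

\begin{proof}
We may take $y=0$. With $a$ and $U$ as in (A), let
\[
V(x)=r^{2-N}U(x/r^2)=a\Big(\frac{r^2}{r^4+|x|^2}\Big)^{\frac{N-2}2},\qquad \phi=(V-a)^+ .
\]
Then $\phi=0$ outside $B_r$, and $\phi\ge cr^{2-N}$ on $B_{r^2}$ for small $r$. Convexity of $s\mapsto(s^+)^{2^*}$ gives $\phi^{2^*}\ge V^{2^*}-2^*aV^{2^*-1}$. By scaling, $\int_{\R^N}V^{2^*-1}=r^{N-2}\int_{\R^N}U^{2^*-1}$, and the last integral is finite. Hence, by (A),
\[
\|\phi\|^2\le\cS^{N/2},\qquad |\phi|_{2^*}^{2^*}\ge\cS^{N/2}-Cr^{N-2}.
\]
For $t=t_\phi$ and $\psi=t\phi$ we obtain
\begin{equation}\label{b1}
0<\cC\le\cL(\psi)\le\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)\cS^{N/2}+Ct^{2^*}r^{N-2}-\int_{B_r}H(t\phi).
\end{equation}
As $H$ is bounded below, the last integral is at least $-Cr^N$. So \eqref{b1} forces $c\le t\le C$ for small $r$. It follows that $H(t\phi)\ge cr^{4-2N}|\log r|$ on $B_{r^2}$, a set of measure $cr^{2N}$, and therefore
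\[
\int_{B_r}H(t\phi)\ge cr^4|\log r|-Cr^N .
\]
Insert this in \eqref{b1}, and use $\frac{t^2}2-\frac{t^{2^*}}{2^*}\le\frac1N$ and $r^{N-2}\le r^4$.
\end{proof}

\begin{lemma}\label{hole}
For each $K>0$ there are $r_K,C_K>0$ with the following property. Suppose that $0<r<r_K$, $B_{2r}(y)\subset\Omega$, $u\in\cN$ and
\begin{equation}\label{light}
\int_{B_{2r}(y)}\big(|\nabla u|^2+|u|^{2^*}\big)\le Kr^N .
\end{equation}
Let $\eta(x)=\min\{1,(|x-y|/r-1)^+\}$, which vanishes on $B_r(y)$. Then $\eta u\ne0$ and
\[
\cL(\pi(\eta u))\le\cL(u)+C_Kr^{N-2}.
\]
\end{lemma}

\begin{proof}
Let $r\le1$ and $0<t\le2$. The functions $t\eta u$ and $tu$ agree outside $B_{2r}(y)$. Inside this ball, the integrands of $\cL$ and $\cG$ at either function are bounded in absolute value by $Cr^{-2}(1+|\nabla u|^2+|u|^{2^*})$. This follows from \eqref{growth}, $|\nabla\eta|\le1/r$ and $u^2\le1+|u|^{2^*}$. So \eqref{light} gives
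\[
|\cL(t\eta u)-\cL(tu)|+|\cG(t\eta u)-\cG(tu)|\le C_Kr^{N-2}.
\]
By \eqref{fibre} and Lemma~\ref{nehari}(iii), $\cG(2u)\le-c$ with $c$ independent of $u$. Thus $\cG(2\eta u)<0$ once $r$ is small in terms of $K$. Then $\eta u\ne0$ and $t:=t_{\eta u}<2$, whence
\[
\cL(t\eta u)\le\cL(tu)+C_Kr^{N-2}\le\cL(u)+C_Kr^{N-2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop}
We have $\cB<\cC+\frac1N\cS^{N/2}$.
\end{proposition}

\begin{proof}
Given a small $r>0$, choose $u\in\cN$ with $u\ge0$ and $\cL(u)\le\cC+r^{N-2}$. By Lemma~\ref{nehari}(iii), $\int_\Omega(|\nabla u|^2+|u|^{2^*})\le C$. The domain $\Omega$ contains at least $cr^{-N}$ disjoint balls of radius $2r$. One of them, say $B_{2r}(y)$, therefore satisfies \eqref{light} with $K=C/c$, which does not depend on $r$.

Take $\psi$ and $\eta$ from Lemmas~\ref{bubble} and~\ref{hole}. The functions $\pi(\eta u)$ and $\psi$ are nonnegative elements of $\cN$ whose product vanishes. Hence $\pi(\eta u)-\psi\in\cM$, and
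\[
\cB\le\cL(\pi(\eta u))+\cL(\psi)\le\cC+\tfrac1N\cS^{N/2}+Cr^{N-2}-cr^4|\log r|.
\]
Since $N\ge6$, the claim follows on taking $r$ small.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We first show that, below the level $\frac1N\cS^{N/2}$, a weak limit can be projected back onto $\cN$ without raising the energy.

\begin{lemma}\label{lsc}
Let $v_n\in\cN$ converge to $v$ weakly in $H_0^1(\Omega)$ and a.e., and assume that $\limsup\cL(v_n)<\frac1N\cS^{N/2}$. Then $v\ne0$ and $\cL(\pi(v))\le\liminf\cL(v_n)$.
\end{lemma}

\begin{proof}
Put $w_n=v_n-v$. By (B), $\limsup|w_n|_{2^*}^{2^*}\le N\limsup\cE(v_n)<\cS^{N/2}$. So there is $\delta>0$ such that, for large $n$,
\[
|w_n|_{2^*}^{2^*}=\big(|w_n|_{2^*}^{2^*}\big)^{2/N}|w_n|_{2^*}^2\le(1-\delta)\cS|w_n|_{2^*}^2\le(1-\delta)\|w_n\|^2 .
\]
Using (B) again, together with the weak continuity of $\int_\Omega h(u)u$, we get
\[
0=\cG(v_n)=\cG(v)+\|w_n\|^2-|w_n|_{2^*}^{2^*}+o(1)\ge\cG(v)+\delta\|w_n\|^2+o(1).
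\]
Thus $\cG(v)\le0$. Also $v\ne0$, since otherwise $\|v_n\|\to0$, contrary to Lemma~\ref{nehari}(iii). Lemma~\ref{nehari}(ii) and Fatou's lemma now give $\cL(\pi(v))\le\cE(v)\le\liminf\cE(v_n)=\liminf\cL(v_n)$.
\end{proof}

\begin{lemma}\label{crit}
If $u\in\cM$ and $\cL(u)=\cB$, then $\cL'(u)=0$.
\end{lemma}

\begin{proof}
Otherwise $\cL'(u)\varphi<0$ for some $\varphi\in C_0^\infty(\Omega)$. Put $w=s_1u^++s_2u^-+\tau\varphi$. By continuity, there is $\delta\in(0,1)$ such that $\cL'(w)\varphi<0$ for all $s\in Q:=[1-\delta,1+\delta]^2$ and $0\le\tau\le\delta$. Integrating in $\tau$ and using Lemma~\ref{nehari}(i), we find
\begin{equation}\label{lower}
\cL(w)<\cL(s_1u^+)+\cL(s_2u^-)\le\cB\qquad\text{for } s\in Q,\ 0<\tau\le\delta .
\end{equation}
The functions $w^\pm\in H_0^1(\Omega)$ depend continuously on $(s,\tau)$. For $\tau=0$ they equal $s_1u^+$ and $s_2u^-$. In that case they are nonzero, and by Lemma~\ref{nehari}(i) the map $s\mapsto(\cG(w^+),\cG(w^-))$ satisfies the strict inequalities of (C) on the faces of $Q$. As $Q$ is compact, both properties persist for some $\tau\in(0,\delta]$. Then (C) provides $s\in Q$ with $w\in\cM$, which contradicts \eqref{lower}.
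\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $u_n\in\cM$ with $\cL(u_n)\to\cB$. By Lemma~\ref{nehari}(iii) the sequence is bounded. Along a subsequence, there is $u$ such that $u_n^\pm\to u^\pm$ weakly in $H_0^1(\Omega)$ and a.e. We have $\cL(u_n^\pm)=\cL(u_n)-\cL(u_n^\mp)\le\cL(u_n)-\cC$, so Proposition~\ref{prop} gives
\[
\limsup\cL(u_n^\pm)\le\cB-\cC<\tfrac1N\cS^{N/2}.
\]
By Lemma~\ref{lsc}, $u^\pm\ne0$, and the function $\pi(u^+)+\pi(u^-)\in\cM$ has energy at most
\[
\liminf\cL(u_n^+)+\liminf\cL(u_n^-)\le\cB .
\]
So $\cB$ is attained.

Now let $u\in\cM$ be any minimizer. It solves \eqref{P} by Lemma~\ref{crit}, and $u\in C^1(\overline\Omega)$ by (D). Let $D$ be a nodal domain, that is, a component of $\{u\ne0\}$. The function $u\chi_D$ is Lipschitz and vanishes on $\partial\Omega$, so it lies in $H_0^1(\Omega)$. Testing \eqref{P} with it shows that $u\chi_D\in\cN$. Choose nodal domains $D_1$ and $D_2$ on which $u>0$ and $u<0$, respectively. Then $v=u\chi_{D_1\cup D_2}\in\cM$. If there were a third nodal domain, we would have $\cB\le\cL(v)=\cE(v)<\cE(u)=\cB$, which is impossible.
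\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $\Omega=B_R(0)$. We regard radial elements of $H_0^1(\Omega)$ as continuous functions of $\rho=|x|\in(0,R]$. As in \cite{CSS,LZ} we argue by induction on $k$, but we use an optimal partition problem in the spirit of \cite{CTV,CPT}.

Let $\cP_k$ be the set of $k$-tuples $(v_1,\dots,v_k)$ of radial elements of $\cN$ with $v_iv_j=0$ for $i\ne j$. Put
\[
\cB_k=\inf_{\cP_k}\sum_{j=1}^k\cL(v_j),\qquad \cB_0=0 .
\]

\begin{lemma}\label{rad}
Suppose that $(v_1,\dots,v_k)$ attains $\cB_k$. After replacing each $v_j$ by $|v_j|$ and relabelling, the sets $\{\rho\in(0,R):v_j(\rho)>0\}$ are intervals $(a_j,b_j)$ with $b_j\le a_{j+1}$, and $u=\sum_j(-1)^{j-1}v_j$ solves \eqref{P}.
\end{lemma}

\begin{proof}
If one of these open sets were disconnected, we could split $v_j$ at one of its zeros into two nonzero radial functions $v',v''$ with $\cG(v')+\cG(v'')=0$. Say $\cG(v')\le0$. Then $\cL(\pi(v'))\le\cE(v')<\cE(v_j)=\cL(v_j)$, contrary to minimality. So the sets are disjoint intervals, and we label them in increasing order.

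Suppose that $\cL'(u)\varphi<0$ for some $\varphi\in C_0^\infty(\Omega)$. Averaging over rotations, we may take $\varphi$ radial. Put $w=\sum_j(-1)^{j-1}s_jv_j+\tau\varphi$. As in \eqref{lower}, there is $\delta\in(0,1)$ such that $\cL(w)<\cB_k$ for $s\in Q:=[1-\delta,1+\delta]^k$ and $0<\tau\le\delta$.

We cut $w$ into $k$ pieces. If $k=1$, let $w_1=w$. If $k\ge2$, let $\rho_0=\rho_1=0$ and $\rho_k=\rho_{k+1}=R$, fix $\rho_j\in(a_j,b_j)$ for $1<j<k$, and define
\[
w_j=\big((-1)^{j-1}w\big)^+\chi_{I_j},\qquad I_j=(\rho_{j-1},\rho_{j+1}).
\]
For small $\tau$ and all $s\in Q$, we have $(-1)^{j-1}w<0$ at each endpoint of $I_j$ other than $0$ and $R$. Hence $w_j\in H_0^1(\Omega)$. Up to endpoints, the $I_j$ with $j$ odd partition $(0,R)$, and so do those with $j$ even. Therefore $w_iw_j=0$ for $i\ne j$, and $\sum_jw_j=|w|$.

In both cases $w_j$ depends continuously on $(s,\tau)$ and equals $s_jv_j$ for $\tau=0$. As in Lemma~\ref{crit}, (C) gives $\tau\in(0,\delta]$ and $s\in Q$ with $(w_1,\dots,w_k)\in\cP_k$. But then $\cB_k\le\sum_j\cL(w_j)=\cL(w)<\cB_k$.
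\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
{\bf Step 1.} Every $\cB_k$, $k\ge1$, is attained.

Assume that $\cB_{k-1}$ is attained, by the empty tuple if $k=1$. By Lemma~\ref{rad} and (D), the components of a minimizer are Lipschitz. So they satisfy \eqref{light} with $y=0$ and a constant $K$ independent of $r$. Apply Lemma~\ref{hole} to each of them, and append the function $\psi$ of Lemma~\ref{bubble}. This gives an element of $\cP_k$, and for small $r$,
\[
\cB_k\le\cB_{k-1}+\tfrac1N\cS^{N/2}+Cr^{N-2}-cr^4|\log r|<\cB_{k-1}+\tfrac1N\cS^{N/2}.
\]
Now take a minimizing sequence $(v_{1,n},\dots,v_{k,n})$ for $\cB_k$. It is bounded, so we may assume that $v_{j,n}\to v_j$ weakly and a.e. Deleting one component leaves an element of $\cP_{k-1}$, whence $\limsup\cL(v_{j,n})\le\cB_k-\cB_{k-1}<\frac1N\cS^{N/2}$. By Lemma~\ref{lsc}, $(\pi(v_1),\dots,\pi(v_k))$ belongs to $\cP_k$ and attains $\cB_k$.

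\medskip
{\bf Step 2.} The solution $u$ of Lemma~\ref{rad} has the required zeros.

By (D), $u\in C^1[0,R]$ and $u'(0)=0$, and on $(0,R]$ it is a classical solution of
\[
u''+\frac{N-1}\rho u'+f(u)=0 .
\]
The function $E=\frac12(u')^2+F(u)$ satisfies $E'=-\frac{N-1}\rho(u')^2$. As $u$ is not constant, $F(u(0))=E(0)>E(R)\ge0$. So $u(0)\ne0$, which means that $a_1=0$ and $u(0)>0$.

Next let $z=u^2+(u')^2$. Where $0<z<e^{-2}$ we have $|f(u)|\le C\sqrt z\,|\log z|$, because $s|\log s^2|$ increases on $(0,1/e)$. On that set the equation gives $|z'|\le C(1+\rho^{-1})z|\log z|$, so $\log|\log z|$ has a bounded derivative away from $\rho=0$. Since $z\not\equiv0$, it follows that $z$ has no zero in $(0,R]$. In particular $u$ vanishes on no interval, so $b_j=a_{j+1}$ for $j<k$ and $b_k=R$. The zeros of $u$ are thus exactly $r_j=b_j$, $1\le j\le k$, and we take $u_\pm=\pm u$.
\end{proof}

\end{document}
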